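\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=0.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\hh}{\widetilde\Phi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of Cho's injectivity theorem]{A short proof of Cho's injectivity theorem for Hamiltonian circle actions}
\author{Claude}
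\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho recently showed that if $2a+\max\{1,2d\}<n$, then an equivariant class of degree $2a$ on a closed connected Hamiltonian $S^1$-manifold of dimension $2n$ is determined by its restrictions to the positive-dimensional fixed components and to the isolated fixed points of half-coindex $d+2,d+4,\ldots$.
We give a short proof of the full theorem.
A class in the kernel of this restriction defines a sequence of quadratic forms, the partial sums of the localization formula.
A brief induction shows that these forms are positive semidefinite, and summation by parts then forces the class to vanish.
Cho's inequalities for Betti numbers, including unimodality in dimension ten when the fixed points are isolated, follow as before.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider a Hamiltonian circle action on a closed connected symplectic manifold $(M^{2n},\omega)$, with moment map $\Phi$.
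By a theorem of Kirwan \cite{Kirwan}, a class in $H^*_{S^1}(M;\R)$ that vanishes on all fixed components is zero.
Cho \cite{Cho26} discovered that in low degrees many of the isolated fixed points can be left out of this test.
The purpose of this paper is to give a simpler proof of his result.

We keep the notation of \cite{Cho26}.
Thus $\cS$ is the set of isolated fixed points and $\cF_+$ is the set of fixed components of positive dimension.
The Morse index of $\Phi$ at $q\in\cS$ is written $2\mu(q)$, and $c(q)=n-\mu(q)$ is the \emph{half-coindex} of $q$.
For integers $a,d\ge0$, put
\[
	A_a=\{q\in\cS:\mu(q)\le a\},\qquad L_d=\{q\in\cS:c(q)>d,\ c(q)\equiv d\pmod2\}.
\]
The main theorem of \cite{Cho26} is the following.

\begin{thmx}[Cho]\label{thm:injective}
Let $(M^{2n},\omega)$ be a closed connected Hamiltonian $S^1$-manifold, and suppose that the integers $a,d\ge0$ satisfy
\begin{equation}\label{eq:range}
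	2a+\max\{1,2d\}<n.
\end{equation}
Then the restriction map
\[
	H^{2a}_{S^1}(M;\R)\longrightarrow\bigoplus_{F\in\cF_+}H^{2a}_{S^1}(F;\R)\ \oplus\ \bigoplus_{q\in L_d}H^{2a}_{S^1}(q;\R)
\]
is injective.
\end{thmx}

For a finite fixed point set, Theorem~\ref{thm:injective} implies $|A_a|\le|L_d|$, and Cho sharpens this count by taking moment values into account.

\begin{thmx}[Cho]\label{thm:levels}
In the situation of Theorem~\ref{thm:injective}, assume that every fixed point is isolated. Then, for all $t\in\R$,
\begin{align}
	\#\{p\in A_a:\Phi(p)>t\}&\le\#\{q\in L_d:\Phi(q)>t\},\label{eq:tail}\\
	\#\{p\in A_a\setminus L_d:\Phi(p)\ge t\}&\le\#\{q\in L_d\setminus A_a:\Phi(q)>t\}.\label{eq:strict-tail}
\end{align}
\end{thmx}

The motivation comes from a question that would have a positive answer for K\"ahler manifolds, by the hard Lefschetz theorem.

\begin{question}[Tolman, {\cite[Problem~4.3]{BIRS}}]
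Does $b_0\le b_2\le\cdots\le b_{2\lfloor n/2\rfloor}$ hold for every closed connected Hamiltonian $S^1$-manifold of dimension $2n$ whose fixed points are isolated?
\end{question}

Cho and Kim \cite{CK} answered this in dimension eight, and Cho \cite{Cho21} extended their method to obtain one inequality in each dimension $8k$ and $8k+4$.
Positive answers under extra assumptions on the moment map appear in \cite{ChoIndex,CKSelf}, and related bounds that allow non-isolated fixed points appear in \cite{Lindsay,LiRen}.
Dimension ten was first settled in \cite{Cho26}, by the following deduction.

\begin{thmx}[Cho--Kim, Cho]\label{thm:ten}
A closed connected Hamiltonian $S^1$-manifold of dimension eight or ten with isolated fixed points satisfies $b_0\le b_2\le b_4$. Hence its even Betti numbers are unimodal.
\end{thmx}

\begin{proof}
The pair $(a,d)=(1,n-4)$ satisfies \eqref{eq:range} for $n=4,5$.
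Here $L_d$ is the set of fixed points with $\mu\in\{0,2\}$, so $|A_1|\le|L_d|$ reads $b_0+b_2\le b_0+b_4$.
The class $[\omega]$ shows that $b_2\ge1=b_0$, and the upper half of the sequence is given by Poincar\'e duality.
\end{proof}

The only earlier proof of Theorem~\ref{thm:injective} known to us is the original one.
Given a nonzero class $\alpha$ in the kernel, it looks for a class $G$ such that the nonzero terms in the localization formula for $\alpha^2G$ all have the same sign.
This requires a family of interpolating classes dual to a set of fixed points \cite[Lemma~3.1]{Cho26}, and a sum of these classes for each critical level.
The class $G$ is assembled from the squares of those sums and estimated point by point \cite[Lemma~3.2]{Cho26}.
Two preliminary localization arguments show that the estimate applies on the support of $\alpha$ and gives a nonzero term.

Our proof needs none of these constructions.
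We cut off the localization formula for $\alpha^2\beta^2$ after its lowest $k$ terms and regard the result as a quadratic form in $\beta\in H^{2d}_{S^1}(M;\R)$.
Passing from $k-1$ to $k$ either adds a square to the form or pulls it back by a linear map.
So every one of these forms is positive semidefinite (Lemma~\ref{lem:positive}), and one summation by parts finishes the proof.

The new ingredient is this induction.
The idea of localizing $\alpha^2$ times the equivariant symplectic class, with signs controlled by the parity of the index, is due to Cho and Kim \cite{CK}; see also \cite{Cho21}.
From \cite{Cho26} we take the idea of treating the points with $c\le d$ by Morse-theoretic classes for $-\Phi$, and our last step uses the same telescoping of moment values as the definition of $G$.
No result of these three papers is assumed.

Section~\ref{sec:prelim} lists the classical facts that we use.
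Theorems~\ref{thm:injective} and~\ref{thm:levels} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:numerical} translates them into Betti numbers.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard and can be found in \cite[Section~2]{Tolman}.
Cohomology is taken with real coefficients, and $(M^{2n},\omega,\Phi)$ is as in the introduction.
Signs are chosen so that $\mu(q)$ counts the negative weights at $q\in\cS$.

Write $H^*_{S^1}(\mathrm{pt})=\R[u]$ with $\deg u=2$.
A class $\gamma\in H^{2r}_{S^1}(M)$ restricts at $q\in\cS$ to $\gamma_qu^r$ for a real number $\gamma_q$.
These numbers satisfy $(\gamma\gamma')_q=\gamma_q\gamma'_q$ and $u_q=1$.
The equivariant extension of $-\omega$ is a class $\hh\in H^2_{S^1}(M)$ with
\[
	\hh_q=\Phi(q)\qquad(q\in\cS);
\]
see \cite{AB} or \cite[Lemma~2.7]{Tolman}.
Let $\lambda_q$ be the reciprocal of the product of the weights at $q$, so that
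\begin{equation}\label{eq:sign}
	\sgn\lambda_q=(-1)^{n-c(q)}.
\end{equation}
We need the localization formula only below the top degree, where the integral over $M$ is zero.

\begin{theorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]\label{thm:localization}
If $r<n$ and $\gamma\in H^{2r}_{S^1}(M)$ vanishes on every $F\in\cF_+$, then $\sum_{q\in\cS}\lambda_q\gamma_q=0$.
\end{theorem}

\begin{theorem}[Kirwan \cite{Kirwan}; see {\cite[Section~2 and Proposition~2.2]{Tolman}}]\label{thm:kirwan}
\leavevmode
\begin{enumerate}
\item A class in $H^*_{S^1}(M)$ that vanishes on every fixed component is zero.
\item For each $p\in\cS$, some class in $H^{2\mu(p)}_{S^1}(M)$ is nonzero at $p$ and vanishes on every other fixed component $F$ with $\Phi(F)\le\Phi(p)$.
\item If every fixed point is isolated, then $b_{2j}(M)=\#\{q\in\cS:\mu(q)=j\}$ for all $j$.
\end{enumerate}
\end{theorem}

The class in (ii) may be rescaled and multiplied by a power of $u$.
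We may also reverse the action, which replaces $\Phi$ by $-\Phi$ and exchanges $\mu$ and $c$.
This gives the form in which (ii) will be used.

\begin{corollary}\label{cor:flow}
Let $p\in\cS$, and let $r$ be an integer.
\begin{enumerate}
\item If $\mu(p)\le r$, there is $\tau\in H^{2r}_{S^1}(M)$ with $\tau_p=1$ and $\tau_q=0$ for all $q\in\cS\setminus\{p\}$ such that $\Phi(q)\le\Phi(p)$.
\item If $c(p)\le r$, there is $\tau\in H^{2r}_{S^1}(M)$ with $\tau_p=1$ and $\tau_q=0$ for all $q\in\cS\setminus\{p\}$ such that $\Phi(q)\ge\Phi(p)$.
\end{enumerate}
\end{corollary}

\section{Proofs of Theorems~\ref{thm:injective} and~\ref{thm:levels}}\label{sec:proofs}

Assume \eqref{eq:range}, and suppose for a contradiction that a nonzero class $\alpha\in H^{2a}_{S^1}(M)$ vanishes on $\cF_+$ and on $L_d$.
For $q\in\cS$, put
\[
	m_q=(-1)^{n-d+1}\lambda_q\alpha_q^2 .
\]
By Theorem~\ref{thm:kirwan}\,(i), these numbers are not all zero.
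List the points with $m_q\ne0$ as $q_1,\ldots,q_N$ in nondecreasing order of $\Phi$, and within each level in nondecreasing order of $m_q$.
We abbreviate $m_j=m_{q_j}$, $t_j=\Phi(q_j)$ and $\gamma_j=\gamma_{q_j}$.

By \eqref{eq:sign}, $m_j$ is negative exactly when $c(q_j)\equiv d\pmod 2$. Since $q_j\notin L_d$,
\begin{equation}\label{eq:negative}
	m_j<0\quad\Longrightarrow\quad c(q_j)\le d .
\end{equation}
By \eqref{eq:range}, Theorem~\ref{thm:localization} applies to $\alpha^2\gamma$ and gives
\begin{equation}\label{eq:vanish}
	\sum_{j=1}^Nm_j\gamma_j=0\qquad\text{for all }\gamma\in H^{2r}_{S^1}(M)\text{ with }r\le\max\{1,2d\}.
\end{equation}

\begin{lemma}\label{lem:positive}
For $0\le k\le N$ and all $\beta\in H^{2d}_{S^1}(M)$,
\[
	Q_k(\beta):=\sum_{j=1}^km_j\beta_j^2\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
We induct on $k$, starting from $Q_0=0$.
If $m_k>0$, then $Q_k(\beta)\ge Q_{k-1}(\beta)\ge0$.

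If $m_k<0$, then \eqref{eq:negative} and Corollary~\ref{cor:flow}\,(ii) provide $\tau\in H^{2d}_{S^1}(M)$ with $\tau_k=1$ and $\tau_j=0$ for $j>k$.
The class $\beta'=\beta-\beta_k\tau$ vanishes at $q_k$ and agrees with $\beta$ at $q_j$ for $j>k$.
Applying \eqref{eq:vanish} to the squares of $\beta$ and $\beta'$, we find
\[
	Q_k(\beta)=-\sum_{j>k}m_j\beta_j^2=Q_k(\beta')=Q_{k-1}(\beta')\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Taking $\beta=u^d$ in Lemma~\ref{lem:positive} shows that every partial sum $s_k=m_1+\cdots+m_k$ is nonnegative. In particular $m_1>0$.
Choose any number $t_{N+1}>t_N$, and let $\ell\ge1$ be the first index with $t_{\ell+1}>t_\ell$.
The points $q_1,\ldots,q_\ell$ lie on one level, so $0<m_1\le\cdots\le m_\ell$ and $s_\ell>0$.
Now apply \eqref{eq:vanish} to $\gamma=t_{N+1}u-\hh$ and sum by parts:
\[
	0=\sum_{j=1}^Nm_j(t_{N+1}-t_j)=\sum_{k=1}^Ns_k(t_{k+1}-t_k)\ \ge\ s_\ell(t_{\ell+1}-t_\ell)>0 .
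\]
This contradiction shows that no such $\alpha$ exists.
\end{proof}

\begin{remark}
The induction has a geometric counterpart, which the proof does not use.
For a regular value $t\in(t_k,t_{k+1})$, Kalkman's formula \cite{Kalkman} identifies $Q_k(\beta)$, up to a constant factor, with the integral over $\Phi^{-1}(t)/S^1$ of the class induced by $\alpha^2\beta^2u^{n-1-2a-2d}$.
So Lemma~\ref{lem:positive} says that a twisted intersection form of the reduced spaces stays semidefinite as $t$ crosses the critical levels.
Metzler \cite{Metzler} follows the signature of the ordinary intersection form across these levels, and Lin \cite{Lin} does the same for the condition $b^+=1$.
\end{remark}

Theorem~\ref{thm:levels} follows by the dimension count of \cite{Cho26}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Set
\[
	B=\{p\in A_a\setminus L_d:\Phi(p)\ge t\},\qquad C=\{p\in A_a\cap L_d:\Phi(p)>t\}.
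\]
For each $p\in B\cup C$, take a class $\tau^p\in H^{2a}_{S^1}(M)$ from Corollary~\ref{cor:flow}\,(i).
These classes are linearly independent, because a nontrivial combination is nonzero at a lowest point $p$ that occurs in it.
A point $q\in L_d$ with $\Phi(q)\le t$ lies outside $B\cup C$, so every $\tau^p$ vanishes at $q$.
By Theorem~\ref{thm:injective}, the $\tau^p$ therefore remain independent on the other points of $L_d$, and
\[
	|B|+|C|\le\#\{q\in L_d:\Phi(q)>t\}.
\]
This implies \eqref{eq:tail}, since $B\cup C$ contains every point of $A_a$ above level $t$.
Subtracting $|C|$ gives \eqref{eq:strict-tail}.
\end{proof}

\section{Betti number inequalities for isolated fixed points}\label{sec:numerical}

We finish by recovering the general inequality of \cite[Section~4]{Cho26}.

\begin{corollary}[Cho]\label{cor:betti}
If every fixed point is isolated and $a,d\ge0$ satisfy \eqref{eq:range}, then
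\[
	b_0+b_2+\cdots+b_{2a}\ \le\ b_{2d+4}+b_{2d+8}+b_{2d+12}+\cdots .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:kirwan}\,(iii), applied to $\Phi$ and to $-\Phi$, shows that the two sides are $|A_a|$ and $|L_d|$.
Now use \eqref{eq:tail} with $t<\min\Phi$.
\end{proof}

The numerical bounds in \cite[Section~4]{Cho26} are special cases, rewritten with Poincar\'e duality.
For instance, in dimension $4m+2$ with $m\ge1$ and $(a,d)=(m-1,1)$, the right-hand side equals $(b_0+b_2+\cdots+b_{2m})-b_2$, and so $b_2\le b_{2m}$.
In dimension sixteen with $(a,d)=(2,1)$, it equals $2b_6+b_2$, and so $1+b_4\le2b_6$.

\end{document}
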